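\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{thmA}{Theorem 1a}
\newtheorem*{thmB}{Theorem 1b}
\newtheorem*{thmH}{Theorem 2}
\newtheorem*{thmM}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\an}{\mathbf{a}^{\mathbf{n}}}

\title[Non-linear approximation with arbitrary targets]{Non-linear Diophantine approximation with arbitrary exponents and arbitrary targets}
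\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Lebesgue and Hausdorff measure of the set of $(x,y)$ for which $|a^nx+b^my-c^p|<\psi(\max(a^n,b^m))$ has infinitely many solutions, for all positive exponents and every non-negative function $\psi$. The results hold for any number $k\ge2$ of variables, and with polynomials in place of powers. They follow from a zero--full law for the values of a generic diagonal polynomial in an arbitrary Borel set. We also count the solutions, with a power saving in the error term.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

The Khintchine--Groshev theorem decides, by means of a series, whether almost all or almost no $\x\in\R^k$ admit infinitely many integer solutions of
\[
|q_1x_1+\dots+q_kx_k-r|<\psi(\max|q_i|).
\]
For $k\ge2$ the function $\psi$ need not be monotonic \cite{Spr,BV10}, even in the presence of an inhomogeneous shift \cite{Spr,Kim}. The proofs use the periodicity that comes from letting $r$ run through all integers.

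Sprind\v zuk pointed out the lack of a theory in which the numerator $r$ and the denominators $q_i$ are all confined to non-linear sets; see \cite[\S4.6]{BV06}. For $k=1$ we refer to Harman \cite[Chapter 6]{Har}. For $k\ge2$, Beresnevich, Dodson, Kristensen and Levesley \cite{BDKL} treated perfect squares, which govern the small denominators of the periodic wave equation. The operator $\partial_t^p-\partial_{x_1}^n-\partial_{x_2}^m$ led Harrap, Hussain and Kristensen \cite{HHK} to the inequality
\begin{equation}\label{eq:HHK}
|a^nx_1+b^mx_2-c^p|<\psi(\max(a^n,b^m)).
\end{equation}
They gave Lebesgue and Hausdorff measure criteria when $\psi$ decreases to zero and one of the following holds: $n=m$; $p=1$; or $\gcd(n,m)\ge2$ and $1/n+1/m+1/p>1$. This leaves out, for example, all triples $(1,m,p)$ with $m,p\ge2$.

Here we remove the conditions on the exponents and on $\psi$, allow arbitrary numerators, and count the solutions. Say that a real sequence $P$ has \emph{type} $n$, where $n>0$ is real, if for some $\beta\in\R$
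\begin{equation}\label{eq:type}
P(a)=a^n+\beta a^{n-1}+O(a^{n-2})\qquad(a\in\N).
\end{equation}
Real powers and monic real polynomials are examples. Fix $k\ge2$ and sequences $P_0,P_1,\dots,P_k$ of types $p,n_1,\dots,n_k$. Put
\[
\nu_i=\frac1{n_i},\qquad \nu=\nu_1+\dots+\nu_k,\qquad \sigma_i=\nu-\nu_i+\frac1p .
\]
For $\ba\in\N^k$ write $\bP(\ba)=(P_1(a_1),\dots,P_k(a_k))$, $\an=(a_1^{n_1},\dots,a_k^{n_k})$ and $h_\ba=\max_i a_i^{n_i}$. Given any function $\psi:[1,\infty)\to[0,\infty)$, let $W(\psi)$ be the set of $\x\in\Omega:=(0,\infty)^k$ for which
\begin{equation}\label{eq:main}
|\bP(\ba)\cdot\x-P_0(c)|<\psi(h_\ba)
\end{equation}
has infinitely many solutions $(\ba,c)\in\N^{k+1}$. Its size is governed by the open sets
\[
T_i(\psi)=\{t>1:\ |t-P_i(a)|<\psi(a^{n_i})\text{ for some }a\in\N\}\qquad(1\le i\le k).
\]
For a Borel set $T\subset[1,\infty)$ let $V_\sigma(T)=\int_Tt^{\sigma-1}\,dt$. In the next two theorems $\eta>0$ depends only on the exponents, and the constants in the error terms may depend on $\x$.

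\begin{thmA}
For every function $\psi$, the set $W(\psi)$ is Lebesgue null if $\sum_{i}V_{\sigma_i}(T_i(\psi))<\infty$, and has full measure in $\Omega$ otherwise. Suppose in addition that
\begin{equation}\label{eq:small}
\psi(a^{n_i})\ll a^{n_i-1}\qquad(a\in\N,\ 1\le i\le k).
\end{equation}
Then $W(\psi)$ is null or full according as
\[
\Sigma(R)=\sum_{h_\ba\le R}\frac{\psi(h_\ba)}{h_\ba^{1-1/p}}
\]
is bounded or not. In the latter case, for almost every $\x\in\Omega$, the number of solutions of \eqref{eq:main} with $h_\ba\le R$ is
\[
\frac2p\sum_{h_\ba\le R}\frac{\psi(h_\ba)}{(\an\cdot\x)^{1-1/p}}+O\big(\Sigma(R)^{1-\eta}\big)\qquad(R\to\infty).
\]
\end{thmA}

Condition \eqref{eq:small} holds whenever $\psi$ is bounded and all $n_i\ge1$. So the zero--one law of \cite{HHK} for \eqref{eq:HHK} is true for every $(n,m,p)\in\N^3$ and every bounded $\psi$, monotonic or not. Taking $P_0(c)=c^p+\gamma$ gives its inhomogeneous form.

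In the second theorem the numerators have no structure at all. Let $\Lambda(T)$ be the set of $\x\in\Omega$ such that $\bP(\ba)\cdot\x\in T$ for infinitely many $\ba\in\N^k$.

\begin{thmB}
Let $T\subset[1,\infty)$ be any Borel set. If $V_\nu(T)<\infty$, then $\Lambda(T)$ is null. Otherwise it has full measure in $\Omega$, and for almost every $\x\in\Omega$
\[
\#\{\ba\in\N^k:\bP(\ba)\cdot\x\in T\cap[1,R]\}
=\frac{\prod_i\Gamma(1+\nu_i)x_i^{-\nu_i}}{\Gamma(\nu)}\,V(R)+O\big(V(R)^{1-\eta}\big)
\]
as $R\to\infty$, where $V(R)=V_\nu(T\cap[1,R])$.
\end{thmB}

For instance, let $\mathcal C\subset\N$ be any set and let $\psi$ be bounded. Then $|\bP(\ba)\cdot\x-c|<\psi(c)$ has infinitely many solutions with $c\in\mathcal C$ for almost no or almost all $\x\in\Omega$, according as $\sum_{c\in\mathcal C}\psi(c)c^{\nu-1}$ converges or diverges. Theorem 1b is an analogue for diagonal polynomials of Schmidt's theorem \cite{Sch} on the points of a generic lattice in a Borel set.

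We turn to Hausdorff measures. Let $g$ be a \emph{dimension function}, that is, continuous and non-decreasing on $[0,\infty)$ and vanishing exactly at $0$. We assume throughout that $g(r)/r$ is non-increasing, and put $f(r)=r^{k-1}g(r)$. With $\Ha^g_\infty$ denoting Hausdorff content (see \S\ref{sec:haus}), set
\[
S^g_\sigma(T)=\sum_{j\ge0}2^{j\sigma}\,\Ha^g_\infty\big((2^{-j}T)\cap[1,2)\big).
\]

\begin{thmH}
For every function $\psi$ and every ball $B\subset\Omega$,
\[
\Ha^f(W(\psi)\cap B)=
\begin{cases}
0,&\sum_iS^g_{\sigma_i}(T_i(\psi))<\infty,\\[2pt]
\Ha^f(B),&\sum_iS^g_{\sigma_i}(T_i(\psi))=\infty.
\end{cases}
\]
Likewise, for every open $T\subset(1,\infty)$, the measure $\Ha^f(\Lambda(T)\cap B)$ is $0$ or $\Ha^f(B)$ according as $S^g_\nu(T)$ is finite or infinite.
\end{thmH}

This determines the exponents for which the series of \cite{HHK} is the correct criterion with no assumption on $\psi$.

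\begin{corollary}\label{cor:series}
If the series
\begin{equation}\label{eq:series}
\sum_{\ba\in\N^k}g\Big(\frac{\psi(h_\ba)}{h_\ba}\Big)h_\ba^{1/p}
\end{equation}
converges, then $\Ha^f(W(\psi))=0$. If it diverges, then $\Ha^f(W(\psi)\cap B)=\Ha^f(B)$ for all balls $B\subset\Omega$, provided that $\psi$ is non-increasing or that
\begin{equation}\label{eq:polygon}
\nu_i\le\sigma_i\qquad(1\le i\le k).
\end{equation}
If \eqref{eq:polygon} fails, there is a $\psi$ for which \eqref{eq:series} diverges with $g(r)=r$ although $W(\psi)$ is null.
\end{corollary}

For \eqref{eq:HHK}, condition \eqref{eq:polygon} reads $|1/n-1/m|\le1/p$. It holds in all three of the cases listed after \eqref{eq:HHK}.

\begin{corollary}\label{cor:dim}
If $\psi>0$ is non-increasing and $\lambda_\psi=\liminf_{r\to\infty}\frac{-\log\psi(r)}{\log r}$ is finite, then
\[
\dim_HW(\psi)=k-1+\min\Big\{1,\ \frac{\nu+1/p}{1+\lambda_\psi}\Big\}.
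\]
\end{corollary}

The standing hypotheses are needed. For $k=1$ and $P_1(a)=a$, the set $\Lambda(T)$ may be neither null nor full \cite{BM}. In \S\ref{sec:ex} we show that Theorem 1b becomes false if the error term in \eqref{eq:type} is enlarged by any factor tending to infinity, and that $\psi(h_\ba)$ cannot be replaced by an arbitrary function of $\ba$. We do not determine the best value of $\eta$.

The proofs in \cite{BDKL,HHK} estimate intersections of pairs of strips. We instead split the target by frequency. High frequencies are treated by almost orthogonality, in the manner of C\'ordoba \cite{Cor}, and the others by an energy estimate like that of Kaufman \cite{Kau}. The arithmetic input is Lemma \ref{lem:spacing}. For unequal exponents it removes the logarithm from a spacing lemma of Fouvry and Iwaniec \cite[Lemma 1]{FI}, and it applies to polynomials as well as to powers.

\section{Proof of Theorems 1a \& 1b}

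Lebesgue measure is written $|\cdot|$, and $K$ is a compact subset of $(\R\setminus\{0\})^k$. Negative coordinates are allowed because Theorem 1a will need them. Implied constants may depend on $K$, on the sequences $P_i$ and on other data declared to be fixed. The letter $H$ runs through $1,2,4,\dots$. Given a Borel set $T\subset[1,\infty)$, put
\[
T_H=(H^{-1}T)\cap[1,2),\qquad v_H=H^\nu|T_H|,\qquad\text{so that}\quad\sum_Hv_H\asymp V_\nu(T).
\]
For fixed $\bd\in(0,\infty)^k$, let $\Lambda(T;\bd)$ be the set of $\x\in\R^k$ for which infinitely many $\ba\in\N^k$ satisfy
\begin{equation}\label{eq:cone}
t:=\bP(\ba)\cdot\x\in T,\qquad a_l^{n_l}\le d_l\,t\quad(1\le l\le k).
\end{equation}
If $\x\in K\subset\Omega$, then $h_\ba\ll t$ whenever $t\ge1$. In that case the inequalities in \eqref{eq:cone} are automatic for large $\bd$, and $\Lambda(T;\bd)\cap K=\Lambda(T)\cap K$.

\subsection{Proof of the convergence part}\label{sec:conv}
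For every $\mathbf z\in\R^k$ we have
\begin{equation}\label{eq:first}
|\{\x\in K:\mathbf z\cdot\x\in T_H\}|\ll|T_H|=v_HH^{-\nu},
\end{equation}
since the set is empty unless $|\mathbf z|\gg1$. Only $O(H^\nu)$ vectors $\ba$ can satisfy \eqref{eq:cone} with $H\le t<2H$. By the Borel--Cantelli lemma, $\Lambda(T;\bd)\cap K$ is null if $V_\nu(T)<\infty$.

\subsection{Preliminaries for the proof of the divergence part}

\subsubsection{Plane lattices}
For $X\ge1$ and $\xi\in\R$ consider the unimodular lattice
\[
\cL_X(\xi)=\{(q/X,\ X(q\xi-u)):q,u\in\Z\}.
\]
Let $\mu_X(\xi)$ be the reciprocal of the least supremum norm of a non-zero vector in it. Then $1\le\mu_X(\xi)\le X$, the lower bound being Minkowski's theorem.

\begin{lem}\label{lem:lat}
\textup{(i)} If $|\xi-\xi'|\ll X^{-2}$, then $\mu_X(\xi)\asymp\mu_X(\xi')$.

\textup{(ii)} If $\mu_X(\xi)\ge E>1$, then $|q\xi-u|\le1/(XE)$ for some integers $u$ and $1\le q\le X/E$. Such $\xi$ occupy measure $O(E^{-2})$ in a fixed bounded interval.

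\textup{(iii)} Every unit square contains $O(\mu_X(\xi))$ points of $\cL_X(\xi)$. The lattice has a basis matrix whose inverse has entries $O(\mu_X(\xi))$.
\end{lem}

\begin{proof}
The lattices in (i) differ by a bounded shear, and (ii) is immediate from the definition. For (iii) take a reduced basis. Its vectors have lengths $\asymp1/\mu_X(\xi)$ and $\asymp\mu_X(\xi)$.
\end{proof}

\subsubsection{Rational points near the curve $y=x^\alpha$}
Fix $\alpha>0$ with $\alpha\ne1$, and a compact interval $I\subset(0,\infty)$. Bounds of the following kind, and the use of linear fractional curves to prove them, are due to Huxley \cite{Hux1,Hux2}. We give a proof of the weak form that we need.

\begin{lem}\label{lem:hux}
Let $1/Q\le\delta\le1$. There are $O(\delta^{1/80}Q^2)$ pairs of rationals $(r,s)$ with denominators at most $Q$ such that $r\in I$ and $|s-r^\alpha|\le\delta Q^{-2}$.
\end{lem}

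\begin{proof}
Distinct rationals with denominators at most $Q$ are at least $Q^{-2}$ apart. So we may assume that $\delta$ is small, and then each of $r,s$ determines the other. Put $L=\delta^{-1/80}$ and cut $I$ into $O(Q^2/L)$ intervals of length at most $L/Q^2$. Those containing at most two solutions contribute $O(Q^2/L)$.

Let $(r_j,s_j)$, $j=1,2,3$, be distinct solutions from one interval, and let $\Pi\le Q^6$ be the product of their six denominators. The polynomial
\[
F(x,y)=\Pi\big[(s_3-s_2)(r_3-r_1)(y-s_1)(x-r_2)-(r_3-r_2)(s_3-s_1)(x-r_1)(y-s_2)\big]
\]
is an integer combination of $1,x,y,xy$, and $F(r_1,s_2)\ne0$. Let $|x-r_1|\le\frac12Q^{-2}$ and $y=x^\alpha$. The differences among $x,r_1,r_2,r_3$ are $O(L/Q^2)$. The corresponding differences among $y,s_1,s_2,s_3$ are $\alpha r_1^{\alpha-1}$ times these, with an error $O(\delta Q^{-2}+L^2Q^{-4})=O(\delta Q^{-2})$. The main terms cancel in $F$ and in $F_{xy}$. Hence, for some $U\asymp L^3$, we have at $(x,x^\alpha)$
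\begin{equation}\label{eq:F}
|F|\le U\delta Q^{-2},\qquad|F_x|,|F_y|\le U,\qquad|F_{xy}|\le U\delta Q^2 .
\end{equation}
Let $I'\subset(0,\infty)$ be a fixed compact interval with $I$ in its interior. Let $\mathcal E$ be the set of $x\in I'$ for which some non-zero integer combination $F$ of $1,x,y,xy$ satisfies \eqref{eq:F}. The number of solutions is $O(Q^2/L+Q^2|\mathcal E|)$. As $L^{15}\delta^{1/5}=1/L$, it suffices to show that
\begin{equation}\label{eq:E}
|\mathcal E|\ll U^5\delta^{1/5}.
\end{equation}
Write $G(x)=F(x,x^\alpha)$. We use the standard fact that if $|G^{(j)}|\ge\lambda$ on an interval, where $j\ge1$, then $|G|\le\epsilon$ only on a subset of measure $O_j((\epsilon/\lambda)^{1/j})$.

Suppose first that $|F_{xy}|\le C_1U$, where $C_1$ is a large constant. By \eqref{eq:F} the largest coefficient $\|F\|$ is $O(U)$, so there are $O(U^4)$ such $F$. Since $\alpha\ne1$, the Wronskian of $1,x,x^\alpha,x^{\alpha+1}$ has no zero on $I'$. Thus $\max_{0\le j\le3}|G^{(j)}|\gg\|F\|$ on $I'$, while $G^{(j)}\ll\|F\|$ for $j\le4$. So $I'$ splits into $O(1)$ intervals, on each of which one of $|G|,\dots,|G'''|$ is $\gg1$. These $F$ contribute $O(U^4(U\delta)^{1/3})$ to $|\mathcal E|$.

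For the other $F$, let $X$ be the power of two with $X^2\le|F_{xy}|<4X^2$, and put $z=\delta X^2/Q^2$. Then $z\le U\delta^2<1$. On the subinterval of $I'$ where $|F_y|\le U$ we have
\[
|G''|=|2\alpha x^{\alpha-1}F_{xy}+\alpha(\alpha-1)x^{\alpha-2}F_y|\gg X^2 .
\]
So each $F$ contributes $O((Uz)^{1/2}X^{-2})$ to $|\mathcal E|$.

Fix $X$ and put $E=z^{-1/20}$. The points $x$ with $\max(\mu_X(x),\mu_X(x^\alpha))\ge E$ have measure $O(z^{1/10})$. Cover the remaining points of $I'$ by $O(X^2)$ intervals of radius $X^{-2}$, each centred at one of those points, say $x_0$. If $F$ satisfies \eqref{eq:F} somewhere in such an interval, then by Taylor's formula the vector
\[
(X^{-2}F_{xy},\ F_x,\ F_y,\ X^2F),
\]
evaluated at $(x_0,x_0^\alpha)$, has length $O(U)$. This vector determines $F$. It belongs to $\cL_X(x_0)\otimes\cL_X(x_0^\alpha)$, as one sees by linearity from the case $F=(qx-u)(q'y-u')$. By Lemma \ref{lem:lat}(iii) its coordinates in a suitable basis of that lattice are $O(UE^2)$. So at most $O(U^4E^8)$ polynomials occur for each interval, and the total contribution of this $X$ is
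\[
\ll z^{1/10}+X^2\cdot U^4z^{-2/5}\cdot(Uz)^{1/2}X^{-2}\ll U^{9/2}z^{1/10}.
\]
Summing over the powers of two $X$ with $z\le U\delta^2$ gives \eqref{eq:E}.
\end{proof}

\begin{lem}\label{lem:int}
Uniformly for $X\ge1$ we have $\int_I\mu_X(x)\mu_X(x^\alpha)\,dx\ll1$.
\end{lem}

\begin{proof}
For $1\le E\le X$ let $I(E)$ be the set of $x\in I$ at which both factors are at least $E$. Put $Q=X/E$, $Z=\min(E,Q)$ and $L=Z^{1/160}$. We claim that
\begin{equation}\label{eq:both}
|I(E)|\ll E^{-2}L^{-1}.
\end{equation}
By Lemma \ref{lem:lat}(ii) we may assume that $Z$ is large. For $x\in I(E)$ there are $1\le q,q'\le Q$ with $|qx-u|,|q'x^\alpha-u'|\le1/(XE)$. The points for which $\min(q,q')\le Q/L$ have measure $O(E^{-2}L^{-1})$. For the others,
\[
\Big|x-\frac uq\Big|\le\frac L{X^2},\qquad\Big|\frac{u'}{q'}-\Big(\frac uq\Big)^\alpha\Big|\ll\frac L{X^2}=\frac L{E^2Q^2}.
\]
Lemma \ref{lem:hux}, applied on a slightly larger interval with $\delta=1/Z$, leaves $O(Q^2L^{-2})$ possibilities for $u/q$. This proves \eqref{eq:both}.

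Now let $E\le E'\le X$ be powers of two. Consider the set where the smaller factor lies in $[E,2E)$ and the larger in $[E',2E')$. Its measure is $O(E'^{-2})$, and also $O(E^{-2}L^{-1})$. Combine these bounds with weights $3/4$ and $1/4$. The set then contributes
\[
\ll(E/E')^{1/2}\min(E,X/E)^{-1/640}
\]
to the integral, and the sum over $E'$ and $E$ is bounded.
\end{proof}

\subsubsection{The spacing of directions}
Let $A,B$ be sufficiently large powers of two. For integer points of the \emph{dyadic box} $[A,2A)\times[B,2B)$ put $\theta(a,b)=\log(P_1(a)/P_2(b))$. Let $m(a,b)$ be the number of integer points $(a',b')$ of the same box with
\begin{equation}\label{eq:close}
|\theta(a,b)-\theta(a',b')|\le\frac1{AB}.
\end{equation}

\begin{lem}\label{lem:spacing}
With sums taken over the box, we have $\sum m(a,b)\ll AB$ if $n_1\ne n_2$, and $\sum m(a,b)^{1/2}\ll(A/B+B/A)^2AB$ if $n_1=n_2$.
\end{lem}

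\begin{proof}
By symmetry assume that $A\ge B$. By \eqref{eq:type} there are constants $\gamma_i$ such that $\log P_i(a)=n_i\log(a+\gamma_i)+O(a^{-2})$ for large $a$.

Let $n_1\ne n_2$. Fix $b,b'$ and put $\xi=(P_2(b)/P_2(b'))^{1/n_1}$. Then \eqref{eq:close} gives $(a+\gamma_1)/(a'+\gamma_1)=\xi+O(1/(AB))$, and so $\xi a'-a=\gamma_1(1-\xi)+O(1/B)$. This confines a point of $\cL_B(\xi)$ to a rectangle with sides $A/B$ and $O(1)$. Hence there are $O((A/B)\mu_B(\xi))$ choices of $(a,a')$.

Put $\alpha=n_2/n_1$. If $(b+\gamma_2)/(b'+\gamma_2)$ is within $B^{-2}$ of $x$, then $\xi=x^\alpha+O(B^{-2})$, so $\mu_B(\xi)\ll\mu_B(x^\alpha)$. For given $x$ the same condition confines a point of $\cL_B(x)$ to a square of bounded size, so it holds for $O(\mu_B(x))$ pairs $(b,b')$. Integrating over $x$ and using Lemma \ref{lem:int}, we get
\[
\sum m(a,b)\ll\frac AB\,B^2\int_{1/4}^4\mu_B(x)\mu_B(x^\alpha)\,dx\ll AB .
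\]

Let $n_1=n_2$, and now put $\xi=(b+\gamma_2)/(a+\gamma_1)\asymp B/A$. Then \eqref{eq:close} gives $\xi(a'+\gamma_1)-(b'+\gamma_2)=O(1/B)$. Hence $m(a,b)\ll(A/B)\mu_A(\xi)$. For each $x$ there are $O(\mu_A(x))$ pairs $(a,b)$ with $|\xi-x|\le A^{-2}$. By Lemma \ref{lem:lat}(i) and (ii),
\[
\sum m(a,b)^{1/2}\ll(A/B)^{1/2}A^2\int_{-1}^{4}\mu_A(x)^{3/2}\,dx\ll(A/B)^{3/2}AB.\qedhere
\]
\end{proof}

\subsection{Estimating the number of solutions in mean}
Both theorems rest on the next proposition. A \emph{box} is a product of intervals.

\begin{prop}\label{prop:mean}
Fix $K$ and $D\ge1$. Let $T\subset[1,\infty)$ be a bounded Borel set. For $t\in T$ let $\cB_t\subset\prod_i(0,Dt^{\nu_i}]$ be a box, such that $\{(t,\ba):\ba\in\cB_t\}$ is a Borel set. Put
\begin{align*}
N(\x)&=\#\{\ba\in\N^k:\ t=\bP(\ba)\cdot\x\in T,\ \ba\in\cB_t\},\\
M(\x)&=|\{\ba\in(0,\infty)^k:\ t=\an\cdot\x\in T,\ \ba\in\cB_t\}|.
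\end{align*}
There is $\eta\in(0,1)$, depending only on $n_1,\dots,n_k$, such that
\[
\int_K|N(\x)-M(\x)|\,d\x\ll V_\nu(T)^{1-\eta},
\]
uniformly in $T$ and the boxes.
\end{prop}

The proof occupies the rest of this subsection. Write $V=V_\nu(T)$ and $\nu_*=\min\nu_i$. By \eqref{eq:first}, both $N$ and $M$ have integral $O(V)$ over $K$, so we may assume that $V$ is large. Let $\rho$ be small and $Y\ge1/\rho$; both will be powers of $V$. We write $X\lesssim X'$ for $X\ll\rho^{-C}X'$, where $C$ depends only on the exponents.

\subsubsection{Truncation and splitting}
Group the points counted by $N$ and $M$ according to the range $H\le t<2H$. Discard the ranges with $H^{\nu_*}<Y^3$. In the other ranges, discard the $\ba$ outside
\[
\cA_H=\prod_i\big(\rho H^{\nu_i},\,D(2H)^{\nu_i}\big].
\]
Those $\ba$ have volume $O(\rho H^\nu)$ and include $O(\rho H^\nu)$ points of $\N^k$. By \eqref{eq:first}, and since $v_H\le H^\nu$, we have changed $N$ and $M$ in $L^1(K)$ by
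\begin{equation}\label{eq:trunc}
O\big(Y^{3\nu/\nu_*}+\rho V\big).
\end{equation}
From now on $H^{\nu_*}\ge Y^3$, and $\cB_t\subset\cA_H$ for $H\le t<2H$.

To an integer point $\ba\in\cA_H$ attach the vector $\q=\bP(\ba)/H$. All $a_i$ exceed $Y$, so \eqref{eq:type} gives $1\lesssim q_i\ll1$. It also shows that distinct values of $a_i$ give values of $q_i$ that are $\gtrsim H^{-\nu_i}$ apart. Let $\chi_{H,\ba}$ be the indicator function of $\{u\in T_H:\ba\in\cB_{Hu}\}$. Then
\[
N(\x)=\sum_H\sum_{\ba\in\cA_H}\chi_{H,\ba}(\q\cdot\x).
\]

Fix a real even Schwartz function $\varphi$ with $\widehat\varphi=1$ on $[-1,1]$, and put $\varphi_\tau(u)=\tau\varphi(\tau u)$. Let $\tau_H$ be the largest number of the form $2^lY$, $l\ge0$, not exceeding $H^\nu/Y$. Split
\[
\chi_{H,\ba}=\chi^\flat_{H,\ba}+\chi^\sharp_{H,\ba},\qquad\chi^\flat_{H,\ba}=\chi_{H,\ba}*\varphi_{\tau_H},
\]
and split $N=N^\flat+N^\sharp$ accordingly.

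Fix also a real Schwartz function $w$ on $\R^k$ such that $w\ge1$ on $K$ and $\widehat w$ is supported in the unit ball. The integrals of $|w|$ and $w^2$ over hyperplanes are uniformly bounded. With Young's inequality this gives
\begin{equation}\label{eq:norm}
\int_{\R^k}|w(\x)\chi^\sharp_{H,\ba}(\q\cdot\x)|^j\,d\x\lesssim v_HH^{-\nu}\qquad(j=1,2).
\end{equation}
For bounded integrable $F$, the Fourier transform of $w(\x)F(\q\cdot\x)$ is supported within distance $1$ of $\{s\q:s\in\operatorname{supp}\widehat F\}$. Suppose that $\widehat F$ vanishes on $[-\tau,\tau]$, and that $G$ is also bounded and integrable. By Plancherel's theorem, $w(\x)F(\q\cdot\x)$ is orthogonal to $w(\x)G(\q'\cdot\x)$ unless
\begin{equation}\label{eq:par}
\q=\lambda\q'+\mathbf e\qquad\text{for some }\lambda\in\R\text{ and }|\mathbf e|\le2/\tau .
\end{equation}

\subsubsection{High frequencies}
Call $\ba$ \emph{crowded} if $m(a_1,a_2)>Y$, where $m$ refers to the dyadic box containing $(a_1,a_2)$. As $\ba$ runs through $\cA_H$, only $\lesssim1$ dyadic boxes occur. They satisfy $AB\ll H^{\nu_1+\nu_2}\le H^\nu$, and also $A/B+B/A\lesssim1$ if $n_1=n_2$. By Lemma \ref{lem:spacing} there are $\lesssim H^\nu Y^{-1/2}$ crowded points in $\cA_H$. By \eqref{eq:norm}, all crowded points together contribute $\lesssim VY^{-1/2}$ to $\|N^\sharp\|_{L^1(K)}$.

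Let $H'\le H$ and fix $\ba'\in\cA_{H'}$, with vector $\q'=\bP(\ba')/H'$. We count the uncrowded $\ba\in\cA_H$ satisfying \eqref{eq:par} with $\tau=\tau_H$. That condition gives $|q_1q_i'-q_iq_1'|\ll1/\tau_H$, and so
\[
|\log(q_1/q_i)-\log(q_1'/q_i')|\lesssim YH^{-\nu}\qquad(2\le i\le k).
\]
In each dyadic box, the case $i=2$ confines $\theta(a_1,a_2)$ to $\lesssim Y$ intervals of length $1/(AB)$. Each of them accounts for at most $Y$ pairs with $m(a_1,a_2)\le Y$. So there are $\lesssim Y^2$ choices of $(a_1,a_2)$. Each further $q_i$ is then confined to an interval of length $\lesssim YH^{-\nu}\le H^{-\nu_i}$, which leaves $\lesssim1$ choices of $a_i$.

By \eqref{eq:norm}, the squared $L^2$ norm of the uncrowded part of $wN^\sharp$ is therefore
\[
\lesssim\sum_{H'\le H}H'^\nu\,Y^2\Big(\frac{v_Hv_{H'}}{H^\nu H'^\nu}\Big)^{1/2}
=Y^2\sum_{H'\le H}\Big(\frac{H'}H\Big)^{\nu/2}(v_Hv_{H'})^{1/2}\ll Y^2V .
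\]
Hence
\begin{equation}\label{eq:high}
\|N^\sharp\|_{L^1(K)}\lesssim VY^{-1/2}+YV^{1/2}.
\end{equation}

\subsubsection{Low frequencies}
For given $H$ and $u\in T_H$, put
\[
\Phi_\tau(u,\x)=H^{-\nu}\sum_{\ba\in\cB_{Hu}\cap\N^k}\varphi_\tau(\q\cdot\x-u).
\]
Let $\varrho=\varrho_{H,u,\x}$ be the density of the image of the measure $H^{-\nu}d\ba$ on $\cB_{Hu}$ under $\ba\mapsto\an\cdot\x/H$. Then $\varrho=\varrho_1*\dots*\varrho_k$, where $\varrho_i(s)$ equals $\nu_i|x_i|^{-\nu_i}|s|^{\nu_i-1}$ on an interval on which $1\lesssim|s|\ll1$, and vanishes elsewhere. Each $\varrho_i$ has integral $O(1)$, and has supremum and total variation $\lesssim1$. As $k\ge2$, the function $\varrho$ is Lipschitz with constant $\lesssim1$. By Fubini's theorem,
\begin{equation}\label{eq:fub}
N^\flat(\x)-M(\x)=\sum_HH^\nu\int_{T_H}\big(\Phi_{\tau_H}(u,\x)-\varrho_{H,u,\x}(u)\big)\,du .
\end{equation}

We first take $\tau=Y$ and $\x\in K$. We have $|\q-\an/H|\lesssim H^{-\nu_*}\le Y^{-3}$ and $\varphi_Y'\ll Y^2$. So replacing $\q$ by $\an/H$ changes $\Phi_Y$ by $\lesssim1/Y$. The summand then has supremum and total variation $O(Y)$ in each real variable $a_i$. Replacing the $k$ sums by integrals, one at a time, costs $O(YH^{-\nu_*})$ and produces $(\varphi_Y*\varrho)(u)$. Since $\varrho$ is Lipschitz and $\int\varphi=1$, we obtain
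\begin{equation}\label{eq:low}
|\Phi_Y(u,\x)-\varrho_{H,u,\x}(u)|\lesssim1/Y .
\end{equation}

\subsubsection{Medium frequencies}
Let $Y\le\tau<\tau_H$ and $\zeta_\tau=\varphi_{2\tau}-\varphi_\tau$. The Fourier transform of $\zeta_\tau$ vanishes on $[-\tau,\tau]$. For integer points $\ba,\ba'\in\cA_H$ the integral
\[
J(\ba,\ba')=\int w(\x)^2\,\zeta_\tau(\q\cdot\x-u)\,\zeta_\tau(\q'\cdot\x-u)\,d\x
\]
therefore vanishes unless \eqref{eq:par} holds. If it does hold, then $|\lambda|\lesssim1$ and
\[
(\lambda-1)u=(\q\cdot\x-u)-\lambda(\q'\cdot\x-u)-\mathbf e\cdot\x .
\]
As $u\ge1$, it follows that for every $\x\in\R^k$
\[
1+\tau|\q-\q'|\lesssim(1+\tau|\q\cdot\x-u|)(1+\tau|\q'\cdot\x-u|)(1+|\x|).
\]
The rapid decay of $\varphi$ and $w$ now gives
\[
(1+\tau|\q-\q'|)^{2k}\,|J(\ba,\ba')|\lesssim\tau^2\int\frac{w(\x)^2(1+|\x|)^{2k}}{(1+\tau|\q\cdot\x-u|)^2}\,d\x\lesssim\tau .
\]
By the separation of the values of $q_i'$,
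\[
\sum_{\ba'}(1+\tau|\q-\q'|)^{-2k}\le\prod_i\sum_{a_i'}(1+\tau|q_i-q_i'|)^{-2}\lesssim\prod_i\Big(1+\frac{H^{\nu_i}}\tau\Big).
\]
Summing over $\ba$, and using $k\ge2$ once more, we find that
\[
\|\Phi_{2\tau}(u,\cdot)-\Phi_\tau(u,\cdot)\|_{L^2(K)}^2\lesssim\tau\prod_i\Big(H^{-\nu_i}+\frac1\tau\Big)\ll\tau H^{-\nu}+H^{-\nu_*}+\frac1\tau .
\]
Take square roots and sum over $\tau=Y,2Y,\dots,\tau_H/2$. This yields
\[
\|\Phi_{\tau_H}(u,\cdot)-\Phi_Y(u,\cdot)\|_{L^2(K)}\lesssim Y^{-1/2}+H^{-\nu_*/2}\log H\ll Y^{-1/2}.
\]
With \eqref{eq:fub} and \eqref{eq:low} we get $\|N^\flat-M\|_{L^1(K)}\lesssim VY^{-1/2}$.

Adding \eqref{eq:trunc} and \eqref{eq:high}, we see that the original functions satisfy
\[
\|N-M\|_{L^1(K)}\ll\rho V+Y^{C}+\rho^{-C}\big(VY^{-1/2}+YV^{1/2}\big)
\]
for some $C$ depending only on the exponents. Take $Y=\rho^{-2C-2}$ and $\rho=V^{-\eta}$, with $\eta$ small in terms of $C$. This proves Proposition \ref{prop:mean}. \qed

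\subsection{Completion of the proof of Theorem 1b}

\begin{lem}\label{lem:ae}
Let $R$ run through a closed subset of $[1,\infty)$ on which $V(R)$ is continuous, non-decreasing and unbounded. Suppose that $N(\x,R)$ is non-decreasing in $R$, and that
\[
0\le M(\x,R')-M(\x,R)\ll_\x V(R')-V(R)\qquad(R\le R').
\]
If $0<\eta<1$ and $\int_K|N-M|\,d\x\ll V(R)^{1-\eta}$ for large $R$, then $N=M+O_\x(V(R)^{1-\eta/3})$ as $R\to\infty$, for almost every $\x\in K$.
\end{lem}

\begin{proof}
Put $s=3/\eta$. For $j\in\N$ the set of $R$ with $j^s\le V(R)\le(j+1)^s$ is compact. If it is non-empty and $j$ is large, Markov's inequality gives $|N-M|\le j^{s-1}$ at its least and greatest points, outside a set of $\x$ of measure $O(j^{-2})$. Between these points $N$ is monotonic and $M$ varies by $O_\x(j^{s-1})$. Apply the Borel--Cantelli lemma.
\end{proof}

\begin{prop}\label{prop:full}
Suppose that for some $l$ we have $d_lx_l>1$ throughout $K$. If $V_\nu(T)=\infty$, then $\Lambda(T;\bd)$ contains almost every point of $K$.
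\end{prop}

\begin{proof}
Apply Proposition \ref{prop:mean} to $T\cap[1,R]$ with $\cB_t=\prod_i(0,(d_it)^{\nu_i}]$. The region
\[
\{\ba\in(0,\infty)^k:\ a_i^{n_i}\le d_i\,\an\cdot\x\ \text{ for all }i\}
\]
is invariant under $a_i\mapsto\lambda^{\nu_i}a_i$. This map multiplies $\an\cdot\x$ by $\lambda$ and volume by $\lambda^\nu$. Hence $M(\x)=\kappa(\x)V(R)$, where $V(R)=V_\nu(T\cap[1,R])$ and $\kappa(\x)$ is finite and independent of $T$ and $R$. The region contains an open set near the $l$th axis, so $\kappa(\x)>0$. By Lemma \ref{lem:ae}, for almost every $\x\in K$ the number of solutions of \eqref{eq:cone} with $t\le R$ is
\begin{equation}\label{eq:count}
\kappa(\x)V(R)+O_\x(V(R)^{1-\eta/3}),
\end{equation}
which tends to infinity.
\end{proof}

Now let $K\subset\Omega$ and let $\bd$ be large. The region above is then the whole orthant. Dirichlet's integral gives
\[
|\{\ba\in(0,\infty)^k:\an\cdot\x\le t\}|=\frac{t^\nu}{\Gamma(1+\nu)}\prod_i\Gamma(1+\nu_i)x_i^{-\nu_i},
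\]
which identifies $\kappa(\x)$. Theorem 1b follows from \eqref{eq:count} and \S\ref{sec:conv}, after renaming $\eta$. \qed

\subsection{Completion of the proof of Theorem 1a}

\subsubsection{A change of variables}\label{sec:change}
Suppose first that for some $i$ and some $\epsilon>0$ we have $\psi(a^{n_i})\ge\epsilon a^{n_i}$ for infinitely many $a$. Then $V_{\sigma_i}(T_i(\psi))$, $S^g_{\sigma_i}(T_i(\psi))$ and \eqref{eq:series} are infinite. Moreover $W(\psi)=\Omega$: take $a_i=a$ and the other coordinates equal to $1$, and use $P_0(c+1)/P_0(c)\to1$. So here and in \S\ref{sec:haus} we may assume that $\psi(a^{n_i})=o(a^{n_i})$ for each $i$.

We have $W(\psi)=\bigcup_iW_i$, where $W_i$ is the set of $\x\in\Omega$ for which \eqref{eq:main} has infinitely many solutions with $h_\ba=a_i^{n_i}$. Fix $i$. We exchange the roles of $a_i$ and $c$, so that all the irregularity of $\psi$ passes into the target. Let $\bb$ be $\ba$ with $a_i$ replaced by $c$, and let $\bP^*$ be $\bP$ with $P_i$ replaced by $P_0$. For $\bP^*$ the role of $\nu$ is played by $\sigma_i$; we write $\Lambda^*$ for the corresponding sets. Define $\y=\pi(\x)$ by
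\[
y_i=1/x_i,\qquad y_l=-x_l/x_i\quad(l\ne i).
\]
This is a diffeomorphism of $\Omega$ onto an open orthant. When $h_\ba=a_i^{n_i}$, inequality \eqref{eq:main} becomes
\begin{equation}\label{eq:swap}
|\bP^*(\bb)\cdot\y-P_i(a_i)|<y_i\,\psi(a_i^{n_i}).
\end{equation}

Let $K\subset\pi(\Omega)$ be a closed cube, and choose $\epsilon$ with $\epsilon\le y_i\le1/\epsilon$ on $K$. Put $d_l^-=1/2$ and $d_l^+=2$ for $l\ne i$. Let $d_i^-=d_i^+$ be large, and in particular larger than $4/\epsilon$. Solutions of \eqref{eq:swap} satisfy $\bP^*(\bb)\cdot\y\sim a_i^{n_i}$ as $a_i\to\infty$, and solutions of \eqref{eq:main} satisfy $c^p\ll h_\ba$. Therefore
\begin{equation}\label{eq:sandwich}
\Lambda^*(T_i(\epsilon\psi);\bd^-)\cap K\ \subset\ \pi(W_i)\cap K\ \subset\ \Lambda^*(T_i(\psi/\epsilon);\bd^+).
\end{equation}

The factors $\epsilon^{\pm1}$ do no harm. Let $U_H(\psi)$ be the union of the open intervals with centre $P_i(a)/H$ and radius $\psi(a^{n_i})/H$, over $H\le a^{n_i}<2H$. For large $H$ it lies in $[1/2,4)$. So $V_{\sigma_i}(T_i(\psi))$ is finite exactly when $\sum_HH^{\sigma_i}|U_H(\psi)|$ is. For $\lambda\ge1$, the set $U_H(\lambda\psi)$ is covered by the components of $U_H(\psi)$, each dilated by $\lambda$ about its centre. Thus $|U_H(\lambda\psi)|\le\lambda|U_H(\psi)|$, and the finiteness of $V_{\sigma_i}(T_i(\lambda\psi))$ does not depend on $\lambda>0$. The first assertion of Theorem 1a now follows from \eqref{eq:sandwich}, \S\ref{sec:conv} and Proposition~\ref{prop:full}.

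\subsubsection{Counting the solutions}
Assume \eqref{eq:small}, and write $h=a^{n_i}$. There are $\asymp h^{\nu-\nu_i}$ vectors $\ba$ with $a_i=a$ and $h_\ba=h$. Hence
\begin{equation}\label{eq:regroup}
\Sigma(R)\asymp\sum_i\ \sum_{a:\,h\le R}\psi(h)h^{\sigma_i-1}.
\end{equation}
For large $a$ we have $P_i(a+1)-P_i(a)\asymp a^{n_i-1}$. So the intervals forming $T_i(\psi)$ have bounded overlap, and the two criteria in Theorem 1a agree.

Let $\Sigma=\Sigma(R)\ge1$, and let $\x$ range over a compact set $K\subset\Omega$. Fix $\lambda_0>1+\max_{K}\max_i1/x_i$. Assign each $\ba$ to the least $i$ with $h_\ba=a_i^{n_i}$, and then to the residue class of $a=a_i$ to a large fixed modulus. We may discard finitely many $\ba$, at a cost $O(1)$. Within one class, the intervals
\[
I_a=\{t:|t-P_i(a)|<\lambda\psi(h)\}
\]
are then disjoint and satisfy $I_a\subset[h/2,2h]\subset[1,\infty)$, for all $0\le\lambda\le\lambda_0$.

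Fix a class. Let $M(\x)$ be its share of the main term in Theorem 1a. Let $N_\lambda(\x)$ count the $(\ba,c)$ with $\ba$ in the class, $h_\ba\le R$, and
\[
|\bP(\ba)\cdot\x-P_0(c)|<\lambda x_i\psi(h_\ba).
\]
This is the counting function of Proposition \ref{prop:mean} for $\bP^*$ at the point $\pi(\x)$. The target is the union of the $I_a$ with $h\le R$, and it has $V_{\sigma_i}\ll\Sigma$. For $t\in I_a$ the box $\cB_t$ is given by $b_l^{n_l}<h$ for $l<i$, $b_l^{n_l}\le h$ for $l>i$, and $c^p\le dh$ with a large constant $d$.

We compute the corresponding volume. Both $P_i(a)-h$ and $\psi(h)$ are $O(h/a)$. So, for given $a$ and real $b_l$ ($l\ne i$), the admissible real $c$ fill an interval of length
\[
\frac{2\lambda x_i\psi(h)}p\Big(hx_i+\sum_{l\ne i}b_l^{n_l}x_l\Big)^{1/p-1}\big(1+O(1/a)\big).
\]
The power here is $\asymp h^{1/p-1}$ and is monotonic in each $b_l$. Replacing the integrals over the $b_l$ by sums thus causes a relative error $O(h^{-\nu_*})$. The volume is therefore
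\[
\lambda x_iM(\x)+O\Big(\sum_{a:\,h\le R}\psi(h)h^{\sigma_i-1-\nu_*}\Big).
\]
In the last sum, the terms with $h^{\sigma_i}\le\Sigma^{1/2}$ contribute $O(\Sigma^{1/2})$ by \eqref{eq:small}. The others contribute $O(\Sigma^{1-\nu_*/(2\sigma_i)})$ by \eqref{eq:regroup}. Proposition \ref{prop:mean} now gives, with a possibly smaller $\eta$,
\[
\int_K|N_\lambda(\x)-\lambda x_iM(\x)|\,d\x\ll\Sigma^{1-\eta}\qquad\text{uniformly for }0\le\lambda\le\lambda_0 .
\]

The number we want is $N(\x)=N_{1/x_i}(\x)$. Put $\delta=\Sigma^{-\eta/2}$. If $j\delta\le1/x_i<(j+1)\delta$, then $N_{j\delta}\le N\le N_{(j+1)\delta}$, and only $O(1/\delta)$ integers $j$ occur. Hence
\[
\int_K|N-M|\,d\x\ll\delta\Sigma+\delta^{-1}\Sigma^{1-\eta}\ll\Sigma^{1-\eta/2}.
\]
Sum over the classes and apply Lemma \ref{lem:ae} with $V=\Sigma$, letting $R$ run through the discrete set of heights. This completes the proof of Theorem 1a. \qed

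\section{Proof of Theorem 2}\label{sec:haus}

For a dimension function $f$ and $0<\delta\le\infty$, let $\Ha^f_\delta(E)$ be the infimum of $\sum f(\operatorname{diam}B_j)$ over countable covers of $E$ by balls of diameter at most $\delta$. The \emph{Hausdorff content} is $\Ha^f_\infty$, and the \emph{Hausdorff measure} is $\Ha^f=\lim_{\delta\to0}\Ha^f_\delta$. They have the same null sets.

We normalise $g(1)=1$. Since $g(r)/r$ is non-increasing, we have $g(r)\ge r$ for $r\le1$, $g(\lambda r)\le\lambda g(r)$ for $\lambda\ge1$, and $g(\sum r_j)\le\sum g(r_j)$. In particular an interval $J$ has content $g(|J|)$.

We use the mass transference principle from balls to open sets. It is due to Koivusalo and Rams \cite{KR} for dimension and to Zhong \cite[Theorem 1.6]{Zh} for measures. We quote it in the form given in \cite[Theorem 2.1]{He}, rescaled to an arbitrary cube.

\begin{thmM}[Koivusalo \& Rams; Zhong]
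Let $f$ be a dimension function with $f(r)/r^k$ non-increasing. Let $B_j$ be balls in a cube $K\subset\R^k$, with radii tending to zero, such that $\limsup B_j$ has full Lebesgue measure in $K$. Let $E_j\subset B_j$ be open sets with $\Ha^f_\infty(E_j)>c|B_j|$ for a fixed $c>0$. Then $\Ha^f(\limsup E_j)=\Ha^f(K)$.
\end{thmM}

\begin{prop}\label{prop:haus}
Let $K\subset(\R\setminus\{0\})^k$ be a closed cube, and let $T\subset(1,\infty)$ be open. If $S^g_\nu(T)<\infty$, then $\Ha^f(\Lambda(T;\bd)\cap K)=0$. If $S^g_\nu(T)=\infty$ and for some $l$ we have $d_lx_l>4$ on $K$, then $\Ha^f(\Lambda(T;\bd)\cap K)=\Ha^f(K)$.
\end{prop}

\begin{proof}
For each $H$, only the $O(H^\nu)$ vectors $\ba$ with $a_l^{n_l}\le2d_lH$ for all $l$ are relevant. For such $\ba$ put $\q=\bP(\ba)/H$. If $J\subset[1,2]$ is an interval and the slab $\{\x\in K:\q\cdot\x\in J\}$ is non-empty, then $|\q|\asymp1$, and the slab is covered by $O(|J|^{1-k})$ balls of diameter $|J|$. So the set of $\x\in K$ for which \eqref{eq:cone} has a solution with $H\le t<2H$ has $f$-content $O(H^\nu\Ha^g_\infty(T_H))$. Summing over large $H$ proves the first assertion.

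Suppose that $S^g_\nu(T)=\infty$. Let $\epsilon_H$ be the largest integral power of two not exceeding $H^{-\nu}$. Call a half-open dyadic interval $J\subset[1,2)$ \emph{heavy} if
\[
|J|\le\epsilon_H\qquad\text{and}\qquad\Ha^g_\infty(T_H\cap J)\ge|J|.
\]
As $T$ is open and $g(r)\ge r$, the maximal heavy intervals cover $T_H$, and they are disjoint. If one of them is shorter than $\epsilon_H$, then its parent is not heavy, so it satisfies $\Ha^g_\infty(T_H\cap J)\le2|J|$. Their total length is therefore at least $\min(\epsilon_H,\frac12\Ha^g_\infty(T_H))$. Keep finitely many of them, with at least half the total length. Let $T'$ be the union of the intervals $HJ=\{Hu:u\in J\}$, over all $H$ and all retained $J$. Then
\[
V_\nu(T')\gg\sum_H\min\big(1,H^\nu\Ha^g_\infty(T_H)\big)=\infty .
\]
By Proposition \ref{prop:full}, $\Lambda(T';\bd/4)$ contains almost every point of $K$.

For each $H$, each retained $J$, and each $\ba$ with $a_l^{n_l}\le d_lH/2$ for all $l$, cover the slab $\{\x\in K:\q\cdot\x\in J\}$ by finitely many open balls $B$. We take them centred in the slab and of radius $C|J|$, where $C$ is a large constant. Omit those not contained in $K$. Each $H$ gives finitely many balls and the radii tend to zero, so almost every point of $K$ lies in infinitely many of the balls. To each ball attach the open set
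\[
E=\{\x\in B:\ \bP(\ba)\cdot\x\in T\cap(H/2,2H)\}.
\]
A point of infinitely many $E$ belongs to $\Lambda(T;\bd)$.

It remains to check that $\Ha^f_\infty(E)\gg|J|^k$. Let $\x_0$ be the centre of $B$, and cover $E$ by balls of diameters $r_j$. Let $\mathbf v\perp\q$ with $|\mathbf v|\le|J|$. As $C$ is large, $B$ contains the segment of the line $\x_0+\mathbf v+\R\q$ on which $\q\cdot\x\in J$. So the balls meeting this line are mapped by $\x\mapsto\q\cdot\x$ to a cover of $T_H\cap J$. Since $J$ is heavy, these balls have $\sum g(r_j)\gg|J|$. Integrating over $\mathbf v$ gives $\sum_jr_j^{k-1}g(r_j)\gg|J|^k$. The mass transference principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Either $\Ha^f$ is a multiple of Lebesgue measure, or every cube has infinite $\Ha^f$ measure. In both cases it suffices to work on cubes, and both alternatives in the theorem are preserved by diffeomorphisms. The assertion on $\Lambda(T)$ is Proposition~\ref{prop:haus} with large $\bd$.

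The assertion on $W(\psi)$ follows from \eqref{eq:sandwich} and Proposition \ref{prop:haus}, once we know that the finiteness of $S^g_{\sigma_i}(T_i(\lambda\psi))$ does not depend on $\lambda>0$. With the sets $U_H$ of \S\ref{sec:change},
\begin{equation}\label{eq:UH}
S^g_{\sigma_i}(T_i(\psi))<\infty\quad\Longleftrightarrow\quad\sum_HH^{\sigma_i}\Ha^g_\infty(U_H(\psi))<\infty .
\end{equation}
Cover $U_H(\psi)$ by open intervals inside a bounded set, and replace them by the components of their union. This does not increase $\sum g(|J|)$. For $\lambda\ge1$, the components dilated by $\lambda$ about their centres cover $U_H(\lambda\psi)$. Hence $\Ha^g_\infty(U_H(\lambda\psi))\le\lambda\Ha^g_\infty(U_H(\psi))$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:series}]
Write $h=a^{n_i}$. As in \eqref{eq:regroup}, the series \eqref{eq:series} is comparable to $\sum_i\sum_ah^{\sigma_i}g(\psi(h)/h)$. The convergence case follows from \eqref{eq:UH} and Theorem 2.

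Suppose that the inner sum diverges for some $i$. Put $m_a=\min(g(\psi(h)/h),1/a)$. We claim that $\sum_ah^{\sigma_i}m_a=\infty$. This is clear unless $m_a=1/a$ for infinitely many $a$. Under \eqref{eq:polygon}, each such $a$ gives a term $h^{\sigma_i-\nu_i}\ge1$. If instead $\psi$ is non-increasing, then $m_{a'}\ge1/a$ for $a/2\le a'\le a$, and these terms add up to $\gg h^{\sigma_i}$. This proves the claim.

Let $H$ be large and $A=H^{\nu_i}$. The centres of the intervals forming $U_H(\psi)$ are $\gg1/A$ apart. Shrink each interval to a radius $r_a$ with $g(r_a)=m_a$, so that $r_a\le1/A$, and spread mass $m_a$ uniformly over it. The total mass is $O(1)$. An interval of length $r\in[1/A,1]$ has mass $O(r)=O(g(r))$. An interval of length $r<1/A$ meets $O(1)$ of the shrunken intervals, and takes mass at most $g(r_a)\min(1,r/r_a)\le g(r)$ from each. Hence $\Ha^g_\infty(U_H(\psi))\gg\sum_{H\le h<2H}m_a$. Now apply \eqref{eq:UH} and Theorem 2. The last assertion of the corollary is proved in \S\ref{sec:ex1}.
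\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
Take $g(r)=r^s$ with $0<s\le1$. By monotonicity, \eqref{eq:series} converges exactly when $\sum_HH^{\nu+1/p}(\psi(H)/H)^s$ does. This sum converges if $s(1+\lambda_\psi)>\nu+1/p$, and diverges if $s(1+\lambda_\psi)<\nu+1/p$. Apply Corollary \ref{cor:series}.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:ex}

\subsection{The condition on the exponents}\label{sec:ex1}
Suppose that $\nu_i>\sigma_i$. Let $H=H_l$ grow rapidly with $l$, and put $r=l^{-2}H^{-\sigma_i}$. The interval $[H,H+rH]$ contains $\asymp rH^{\nu_i}$ numbers $a^{n_i}$. It contains $O(1)$ numbers $b^{n_j}$ with $j\ne i$, because $\nu_j<\sigma_i$. Put $\psi=rH$ at the numbers of the first kind that are not of the second kind, and $\psi=0$ elsewhere.

Then $T_j(\psi)$ is empty for $j\ne i$. The $l$th part of $T_i(\psi)$ lies within $O(rH)$ of $H$. So $V_{\sigma_i}(T_i(\psi))\ll\sum l^{-2}$, and $W(\psi)$ is null by Theorem 1a. On the other hand, the series \eqref{eq:series} with $g$ the identity is $\gg\sum_ll^{-4}H_l^{\nu_i-\sigma_i}=\infty$.

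\subsection{The error term in \eqref{eq:type}}
Let $n>0$, and let $\omega(a)\to\infty$ arbitrarily slowly. We construct a sequence $P(a)=a^n+O(\omega(a)a^{n-2})$ for which Theorem 1b fails with $k=2$ and $P_1=P_2=P$.

Let $A=A_l$, $l\ge2$, grow rapidly, and put $\epsilon=l^2A^{-2}$. For $A/l^2\le a\le l^2A$, let $\log P(a)$ be a point of $\epsilon\Z$ nearest to $n\log a$. For all other $a$ let $P(a)=a^n$. The relative error is $O(l^6a^{-2})$, which is admissible if $A_l$ grows fast enough. Let $T$ be the union of the sets
\[
T^{(l)}=\{t\in(A^n,2A^n):\ \operatorname{dist}(\log t,\epsilon\Z)<\epsilon A^{-2}\}.
\]
Each has $V_{2/n}(T^{(l)})\asymp1$, so $V_{2/n}(T)=\infty$.

Let $K\subset\Omega$ and let $l$ be large. If $\x\in K$ and $P(a)x_1+P(b)x_2\in T^{(l)}$, then $a,b\ll A$. By \eqref{eq:first}, the pairs with $\min(a,b)<A/l^2$ account for a set of $\x$ of measure $O(l^{-2})$. For any other pair, $\log(x_1+e^{j\epsilon}x_2)$ is within $\epsilon A^{-2}$ of $\epsilon\Z$ for some integer $j$ with $|j|\ll\epsilon^{-1}\log l$. Integrating along rays from the origin shows that each $j$ accounts for measure $O(A^{-2})$. The total is $O(l^{-2}\log l)$, so $\Lambda(T)$ is null.

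\subsection{Dependence on the height}
For $p>1$, the series criterion for \eqref{eq:HHK} fails for general error functions $\Psi(a,b)$, even if they are supported on coprime pairs. Let $a=a_l$ run through a rapidly growing sequence of primes, and put $h=a^n$. Set $\Psi(a,b)=2^{-l}h^{1-1/p}$ for $b\le2^l$, and $\Psi=0$ elsewhere. Each $l$ contributes $1$ to $\sum\Psi(a,b)\max(a^n,b^m)^{1/p-1}$. For $\x\in(0,1)^2$, however, any solution with $a=a_l$ has $|hx_1-c^p|<2^{1-l}h^{1-1/p}$. This confines $\x$ to a set of measure $O(2^{-l})$. So almost every $\x\in(0,1)^2$ admits only finitely many solutions.

\end{document}
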